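\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\Qcat{\mathcal{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\bF{\mathbf{F}}
\newcommand\fq{\mathfrak{q}}
\newcommand\tI{\mathtt{I}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\smod{\textup{-smod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\flip}{flip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\tikzset{cz/.style={baseline=-0.5ex},wipe/.style={white,line width=4pt}}
\newcommand\pict{\begin{tikzpicture}[cz]
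  \draw[->] (0.2,-0.2) -- (-0.2,0.2);
  \draw[wipe] (-0.2,-0.2) -- (0.2,0.2);
  \draw[->] (-0.2,-0.2) -- (0.2,0.2);\end{tikzpicture}}
\newcommand\picxinv{\begin{tikzpicture}[cz]
  \draw[<-] (0.2,-0.2) -- (-0.2,0.2);
  \draw[wipe] (-0.2,-0.2) -- (0.2,0.2);
  \draw[->] (-0.2,-0.2) -- (0.2,0.2);\end{tikzpicture}}
\newcommand\piccap{\begin{tikzpicture}[cz]
  \draw[<-] (-0.15,-0.15) -- (-0.15,0) arc(180:0:0.15) -- (0.15,-0.15);\end{tikzpicture}}
\newcommand\piccup{\begin{tikzpicture}[cz]
  \draw[<-] (-0.15,0.15) -- (-0.15,0) arc(180:360:0.15) -- (0.15,0.15);\end{tikzpicture}}
\newcommand\pictok{\begin{tikzpicture}[cz]
  \draw[->] (0,-0.2) -- (0,0.2);\filldraw (0,0) circle (1.5pt);\end{tikzpicture}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
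\setlist[enumerate,1]{label=(\alph*)}

\begin{document}

\title[The quantum isomeric first fundamental theorem]{A direct proof of the first fundamental theorem for the quantum isomeric supercategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savage showed that the incarnation superfunctor from the quantum isomeric supercategory to the supercategory of $U_q(\fq_n)$-supermodules is full and asymptotically faithful, and he found bases for the morphism spaces. We give a short proof of these results that uses neither Sergeev duality (classical or quantum), nor semisimplicity, nor isotopy invariance of tangles. Fullness comes from a Leibniz rule and the positivity of a sum of squares.
\end{abstract}

\maketitle

\section{Introduction}

A first fundamental theorem of invariant theory says that the evident homomorphisms between tensor products of a natural module and its dual generate all the others. For the quantum isomeric (or queer) superalgebra $U_q = U_q(\fq_n)$ of Olshanski \cite{Ols92}, with natural supermodule $V$, the evident homomorphisms are crossings, cups, caps, and an odd automorphism $J$ of $V$. Savage \cite{Sav24} assembled them into a monoidal supercategory $\Qcat(z)$, whose objects are words in $\up$ and $\dn$, and proved the following \cite[\S4]{Sav24}.
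\begin{enumerate}
\item There is a monoidal superfunctor $\bF_n \colon \Qcat(q-q^{-1}) \to U_q\smod$ sending $\up$ to $V$ and $\dn$ to $V^*$ (Theorem~\ref{exist} below).
\item It is full for every $n$ (Theorem~\ref{full}).
\item It is bijective on $\Hom(X,Y)$ when the words $X$ and $Y$ have total length at most $2n$. Moreover, over an arbitrary ground ring, $\Hom(X,Y)$ has a basis of reduced diagrams with at most one Clifford token on each string (Theorem~\ref{basis}).
\end{enumerate}
The aim of this paper is to prove all three statements by elementary means.

We first recall what the earlier proofs require. In \cite{Sav24}, fullness and faithfulness are deduced from quantum Sergeev duality. That duality was announced in \cite{Ols92} and proved in \cite[Th.~3.28]{BGJKW16} by comparison with the classical limit \cite{JK14}, which rests in turn on Sergeev's double centralizer theorem \cite{Ser84}. Statement (c) also uses the dimension of the Hecke--Clifford superalgebra \cite{JN99}, together with the presentation and straightening algorithm for the HOMFLYPT skein category \cite{Tur89,Bru17}. Chang and Wang \cite{CW20} reach quantum Sergeev duality by a second route, through Howe duality, highest weight theory, and complete reducibility. Brown, Davidson, and Kujawa \cite{BDK20} extend fullness to webs of type $Q$. They also find the sharp range of faithfulness, which we do not reprove.

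Our argument uses none of these results. About $U_q$ we need only its definition as a Hopf superalgebra and the matrix identities that make $U_q$ and the Hecke--Clifford superalgebra act on tensor powers of $V$.

The main idea is to exploit the fact that $J$ does not slide under crossings. The failure to slide defines a map $d_M \colon V^* \otimes M \to M \otimes V^*$, natural in the supermodule $M$, and $d_V$ factors through copies of the trivial supermodule. By a Leibniz rule, an $r$-fold composite of such maps, evaluated at $V^{\otimes r}$, also factors through copies of the trivial supermodule. Its image is therefore a subspace
\[
    I \subseteq V^{\otimes r} \otimes (V^*)^{\otimes r} \cong \End_{\C(q)}(V^{\otimes r})
\]
consisting of linear combinations of diagrams. Naturality gives $fI \subseteq I$ for every $U_q$-endomorphism $f$, and a sum of squares at $q=1$ shows that $I$ contains an invertible operator. This proves (b). For (c), we bound the size of the morphism spaces directly from the defining relations. A single triangular matrix then gives both faithfulness and the basis.

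Several ingredients have precedents. The natural crossing from which $d_M$ is built is the chiral braiding of \cite[\S5]{Sav24}. The reduction to upward strands is the one used in \cite{Bru17,BCK19,Sav24}, and our proof of (a) is a shortened form of the computation in \cite{Sav24}. The factorization of the $r$-fold composite can be viewed as an identity of Capelli type; compare \cite{Naz97,Zai24,KM25}. The use of such identities for first fundamental theorems goes back to Weyl \cite{Wey39}. Closest in spirit is Itoh's proof \cite{Ito15} of quantum Schur--Weyl duality for $\mathfrak{gl}_n$, which combines an Euler operator with semisimplicity of the Hecke algebra. The positive operator in Lemma~\ref{invertible} is familiar from the Weingarten calculus \cite{CS06}. Separating diagrams by giving their strings distinct labels is a classical device.

\section{The quantum isomeric supercategory}

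In this section $\kk$ is a commutative ring and $z \in \kk$. We use monoidal supercategories as in \cite{BE17}, so that $(f' \otimes g)(f \otimes g') = (-1)^{\bar f \bar g} f'f \otimes gg'$, where a bar denotes parity. Tensor products of $\up$ and $\dn$ are written as words, and $\#X$ is the length of the word $X$. For a morphism $g$, we write $g_i$ for $1 \otimes g \otimes 1$ with $i-1$ strands to the left of $g$.

\begin{defin}[{\cite[Def.~2.1]{Sav24}}] \label{Qdef}
The strict monoidal supercategory $\Qcat(z)$ has generating objects $\up,\dn$, even generating morphisms
\[
    t = \pict \colon \up\up \to \up\up, \quad
    \varepsilon = \piccap \colon \dn\up \to \one, \quad
    \iota = \piccup \colon \one \to \up\dn, \quad
    x^{-1} = \picxinv \colon \up\dn \to \dn\up,
\]
and one odd generating morphism $\pi = \pictok \colon \up \to \up$, the \emph{Clifford token}. The relations say that $x^{-1}$ is a two-sided inverse of $x := \varepsilon_1 t_2 \iota_3 \colon \dn\up \to \up\dn$, and that
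\begin{gather}
    t^2 = zt+1, \qquad t_1t_2t_1 = t_2t_1t_2, \qquad \pi^2 = -1, \qquad t\pi_1 = \pi_2 t, \label{HC} \\
    (1_\up \otimes \varepsilon)(\iota \otimes 1_\up) = 1_\up, \qquad
    (\varepsilon \otimes 1_\dn)(1_\dn \otimes \iota) = 1_\dn, \label{zigzag} \\
    \varepsilon x^{-1} \iota = 0 = \varepsilon x^{-1} \pi_1 \iota. \label{bubble}
\end{gather}
\end{defin}

We have eliminated the generator $t^{-1} = t-z$ of \cite{Sav24}. The last relation in \eqref{HC} gives $\pi_1 t^{-1} = t^{-1}\pi_2$, that is,
\begin{equation} \label{defect}
    \pi_1 t - t \pi_2 = z(\pi_1 - \pi_2).
\end{equation}

The \emph{mate} of a morphism $f \colon X\up \to \up Y$ is
\[
    \mu(f) := (\varepsilon \otimes 1_{Y\dn})(1_\dn \otimes f \otimes 1_\dn)(1_{\dn X} \otimes \iota) \colon \dn X \to Y \dn.
\]
For even $f$ and $f'$, the interchange law and \eqref{zigzag} give the usual rules
\begin{gather}
    (1_\up \otimes \mu(f))(\iota \otimes 1) = (f \otimes 1_\dn)(1 \otimes \iota), \qquad
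    (1 \otimes \varepsilon)(\mu(f) \otimes 1_\up) = (\varepsilon \otimes 1)(1_\dn \otimes f), \label{M1} \\
    \mu\big( (1_\up \otimes g) f (h \otimes 1_\up) \big) = (g \otimes 1_\dn)\, \mu(f)\, (1_\dn \otimes h), \label{M2} \\
    \mu\big( (f \otimes 1)(1 \otimes f') \big) = (1 \otimes \mu(f'))(\mu(f) \otimes 1). \label{M3}
\end{gather}
We have $x = \mu(t)$, and we set $t^* := \mu(x)$. Let $\iota^{(k)} \colon \one \to \up^k\dn^k$ consist of $k$ nested cups. Then $t^*$ is the dual of $t$ with respect to nested cups and caps. Hence it is invertible, and $t^*_3 \iota^{(2)} = t_1 \iota^{(2)}$.

As in \cite[\S2]{Sav24}, \emph{diagrams} are built from the following pieces:
\begin{itemize}
\item the cups $\iota$ and $\iota' := x^{-1}\iota$, and the caps $\varepsilon$ and $\varepsilon' := \varepsilon x^{-1}$;
\item the tokens $\pi$ and $\mu(\pi)$;
\item the eight crossings $t^{\pm1}$, $\mu(t^{\pm1})$, $\mu(\mu(t^{\pm1}))$, $x^{-1}$, and $x^{-1} + z\iota'\varepsilon'$.
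\end{itemize}

Suppose that $X$ contains $a$ letters $\up$ and $b$ letters $\dn$, and let $a',b'$ be the corresponding numbers for $Y$. Composing with crossings $x^{\pm1}$, and then bending strands by means of \eqref{zigzag}, we get
\begin{equation} \label{bend}
    \Hom(X,Y) \cong \Hom(\dn^b\up^a, \up^{a'}\dn^{b'}) \cong \Hom(\up^{a+b'}, \up^{a'+b}).
\end{equation}
We call $(X,Y)$ \emph{balanced} if $a-b = a'-b'$. The source and target of each generator form a balanced pair, so $\Hom(X,Y)=0$ for all other pairs.

Let $H_k$ be the subalgebra of $\End(\up^k)$ generated by the $t_i$ and $\pi_i$. We map $H_k$ to $H_{k+1}$ by adding a strand on the right. For $h \in H_{k+1}$, let
\[
    \tr(h) := (1_{\up^k} \otimes \varepsilon')(h \otimes 1_\dn)(1_{\up^k} \otimes \iota) \in \End(\up^k).
\]

\begin{lem} \label{trace}
The $\kk$-module $H_k$ is spanned by $2^k k!$ elements, and $\tr(H_{k+1}) \subseteq H_k$.
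\end{lem}

\begin{proof}
The $t_i$ satisfy the relations of the Iwahori--Hecke algebra. So they generate an algebra spanned by elements $t_w$, $w \in S_k$, where $t_w$ is the product along a reduced word for $w$. By \eqref{HC} and \eqref{defect}, tokens can be moved to the left of any product. Thus $H_k$ is spanned by the elements $\pi_1^{e_1} \dotsm \pi_k^{e_k} t_w$ with $e_i \in \{0,1\}$.

Every $w \in S_{k+1}$ has a reduced word in which the last simple transposition occurs at most once, and $\pi_{k+1}t_k = t_k\pi_k$. Hence $H_{k+1}$ is generated as an $H_k$-bimodule by $1$, $\pi_{k+1}$, and (if $k>0$) $t_k$. We have $\tr(1) = \tr(\pi_{k+1}) = 0$ by \eqref{bubble}. We also have $\tr(t_k)=1$, because \eqref{M1} and \eqref{zigzag} give
\[
    (1_\up \otimes \varepsilon x^{-1})(t \otimes 1_\dn)(1_\up \otimes \iota)
    = (1_\up \otimes \varepsilon x^{-1} x)(\iota \otimes 1_\up) = 1_\up.
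\]
Since $\tr$ is a map of $H_k$-bimodules, the result follows.
\end{proof}

\begin{prop} \label{span}
We have $\End(\up^k) = H_k$. Hence, if $(X,Y)$ is balanced and $\#X+\#Y = 2k$, then $\Hom(X,Y)$ is spanned by $2^k k!$ elements.
\end{prop}

\begin{proof}
For a word $X$, let $\sigma_X$ be the isomorphism that moves all letters $\up$ to the left by crossings $x$. Two occurrences of $\dn\up$ in a word never overlap, so the order of the moves does not matter. Define $P(X) \subseteq \Hom(\one,X)$ by
\[
    P(X) := \sigma_X^{-1} (H_k \otimes 1_{\dn^k})\, \iota^{(k)}
\]
if $X$ contains each letter exactly $k$ times, and $P(X) := 0$ if there is no such $k$. Call $f \colon X \to Y$ \emph{admissible} if $fP(X) \subseteq P(Y)$. We show that each generator is admissible in each position. Since $1_\one \in P(\one)$, this gives $P(X) = \Hom(\one,X)$ for all $X$. The case $X = \up^k\dn^k$ is then the first assertion, and the second follows from \eqref{bend}.

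\emph{Crossings and tokens.} The crossings $x^{\pm1}$ are admissible by the definition of $P$. Next, we have
\[
    x\pi_2 = \pi_1 x, \qquad x_2x_1t_2 = t_1x_2x_1, \qquad x_1x_2t_1^* = t_2^*x_1x_2.
\]
Indeed, by \eqref{M2} and \eqref{M3}, the first two identities are the mates of $t\pi_1 = \pi_2t$ and of the braid relation, and the third is the mate of the second. So, if $g \in \End(X)$ is a copy of $\pi$, $t$, or $t^*$, then $\sigma_X g \sigma_X^{-1}$ is a copy of the same morphism on the sorted word. On $(h \otimes 1)\iota^{(k)}$, such a copy replaces $h$ by $\pi_i h$, $t_i h$, or $ht_i$ for some $i$. Therefore $\pi$, $t^{\pm1}$, and $(t^*)^{\pm1}$ are admissible.

\emph{Cups and caps.} Consider a cup $\iota$ or a cap $\varepsilon$ placed among vertical strands. By \eqref{M1} with $f=t$ or $f=x$, moving it past a neighboring strand amounts to composing with crossings that are admissible and have admissible inverses. So we may move it to the far right, sort the vertical strands into $\up^k\dn^k$, and move it back to the middle. There the cup sends $(h \otimes 1)\iota^{(k)}$ to $(h \otimes 1)\iota^{(k+1)}$, so it is admissible. The cap, preceded by $x^{-1}$, sends $(h \otimes 1)\iota^{(k+1)}$ to $(\tr(h) \otimes 1)\iota^{(k)}$ for $h \in H_{k+1}$. So it is admissible by Lemma~\ref{trace}.
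\end{proof}

\section{The quantum isomeric superalgebra}

Now let $\kk = \C(q)$, $z = q-q^{-1}$, and $R = \Z[q^{\pm1}]$. Fix $n \ge 0$ and let $\tI = \{\pm1,\dotsc,\pm n\}$. Put $p(i) = 0$ for $i>0$, $p(i)=1$ for $i<0$, and $\varphi(i,j) = \delta_{|i|,|j|}\sgn(j)$. The superspace $V$ has basis $v_i$, $i \in \tI$, with $v_i$ of parity $p(i)$. We write $v_i^*$ for the dual basis and $E_{ij}$ for the matrix units. Define
\begin{gather*}
    \flip(u \otimes v) = (-1)^{\bar u \bar v} v \otimes u, \qquad
    \ev(v_i^* \otimes v_j) = \delta_{ij}, \qquad
    \coev(1) = \sum_i v_i \otimes v_i^*, \\
    Jv_i = \sgn(i) v_{-i}, \qquad
    \Theta = \sum_{i,j} q^{\varphi(i,j)} E_{ii} \otimes E_{jj} + z \sum_{i<j} \sgn(i) (E_{ji}+E_{-j,-i}) \otimes E_{ij},
\end{gather*}
and $T = \flip \circ \Theta$. Explicitly,
\begin{equation} \label{T}
    T(v_i \otimes v_j) = (-1)^{p(i)p(j)} q^{\varphi(i,j)} v_j \otimes v_i + z\delta_{i<j}\, v_i \otimes v_j + z\delta_{i+j>0} \sgn(j)\, v_{-i} \otimes v_{-j}.
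\end{equation}

The superalgebra $U_q$ has generators $u_{ij}$ of parity $p(i)+p(j)$, for $i \le j$ in $\tI$. With $L = \sum_{i \le j} u_{ij} \otimes E_{ij}$, its relations are $u_{ii}u_{-i,-i} = 1$ and $L^{12}L^{13}\Theta^{23} = \Theta^{23}L^{13}L^{12}$. We take two facts from \cite[\S4 and Th.~5.2]{Ols92}.
\begin{enumerate}[label=(O\arabic*)]
\item \label{O1} $U_q$ is a Hopf superalgebra with $\Delta(L) = L^{13}L^{23}$, and $V$ is a $U_q$-supermodule on which $L$ acts as $\Theta$.
\item \label{O2} The maps $T$ and $J$ are $U_q$-homomorphisms, and they satisfy \eqref{HC} in place of $t$ and $\pi$.
\end{enumerate}
The statements about $V$ amount to the Yang--Baxter equation for $\Theta$ and the identities $T^2 = zT+1$, $J^2=-1$, and $\Theta J_1 = J_1\Theta$.

Let $U_q\smod$ be the monoidal supercategory of finite-dimensional $U_q$-supermodules. Its homogeneous morphisms satisfy $f(um) = (-1)^{\bar f \bar u} uf(m)$. As for any Hopf superalgebra, $\ev$ and $\coev$ are homomorphisms satisfying \eqref{zigzag}. We use them to define mates of linear maps, and the rules \eqref{M1}--\eqref{M3} still apply.

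For $M \in U_q\smod$, let $L_M$ be the action of $L$ on $M \otimes V$. Define even linear maps $M \otimes V \to V \otimes M$ by
\[
    T_M := \flip \circ L_M, \qquad T'_M := (J^{-1} \otimes 1_M)\, T_M\, (1_M \otimes J),
\]
and even linear maps $V^* \otimes M \to M \otimes V^*$ by
\[
    c_M := \mu(T_M), \qquad c'_M := \mu(T'_M), \qquad d_M := z^{-1}(c_M - c'_M).
\]
We abbreviate $c_V$, $c'_V$, $d_V$ to $c$, $c'$, $d$.

\begin{lem} \label{dlem}
For every $U_q$-homomorphism $f \colon M \to N$ and every $r \ge 1$, we have
\begin{align}
    d_N (1 \otimes f) &= (f \otimes 1) d_M, \label{natural} \\
    d_{V^{\otimes r}} &= \sum_{i=1}^r c_r \dotsm c_{i+1}\, d_i\, c'_{i-1} \dotsm c'_1, \label{leibniz} \\
    d &= \sum_{e \in \{0,1\}} (J^e \otimes 1) \circ \coev \circ \ev \circ (1 \otimes J^{-e}). \label{dV}
\end{align}
\end{lem}

\begin{proof}
Since $f$ is a homomorphism, $L_N(f \otimes 1) = (f \otimes 1)L_M$, and so $T_N(f \otimes 1) = (1 \otimes f)T_M$. The same holds for $T'$, as the signs from passing $f$ across $J$ and $J^{-1}$ cancel. Taking mates gives \eqref{natural}.

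The formula for $\Delta(L)$ says that $T_{M \otimes N} = (T_M \otimes 1)(1 \otimes T_N)$. The same holds for $T'$, as the two middle factors $J^{\pm1}$ cancel. By \eqref{M3}, we get $c_{V^{\otimes r}} = c_r \dotsm c_1$ and $c'_{V^{\otimes r}} = c'_r \dotsm c'_1$. Thus \eqref{leibniz} is a telescoping sum.

Finally, \eqref{defect} holds for $T$ and $J$ by \ref{O2}. Hence
\[
    T_V - T'_V = J_1^{-1}(J_1T - TJ_2) = z(1 - J_1^{-1}J_2) = z(1 + J_2J_1^{-1}).
\]
Since $\mu(1_{V \otimes V}) = \coev \circ \ev$, we obtain \eqref{dV} from \eqref{M2}.
\end{proof}

\section{The incarnation superfunctor}

We keep the notation of the previous section. Matrices are always taken with respect to the tensor products of the $v_i$ and $v_i^*$.

\begin{theo} \label{exist}
There is a unique monoidal superfunctor $\bF_n \colon \Qcat(z) \to U_q\smod$ with
\[
    \up \mapsto V, \qquad \dn \mapsto V^*, \qquad t \mapsto T, \qquad \varepsilon \mapsto \ev, \qquad \pi \mapsto J.
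\]
It sends $\iota$ to $\coev$, and it sends every diagram to a matrix over $R$. Setting $w_i = \sgn(i)q^{2n+1-2|i|}$, we have
\begin{equation} \label{right}
    \bF_n(\iota')(1) = \sum_i w_i\, v_i^* \otimes v_i, \qquad
    \bF_n(\varepsilon')(v_i \otimes v_j^*) = \delta_{ij} w_i^{-1}.
\end{equation}
\end{theo}

\begin{proof}
The relations force $\iota \mapsto \coev$ and $x^{-1} \mapsto c^{-1}$, which gives uniqueness. By \eqref{T},
\[
    c(v_i^* \otimes v_j) = (-1)^{p(i)p(j)} q^{\varphi(j,i)} v_j \otimes v_i^*
    + z\sum_{k>i} \big( \delta_{ij} v_k + \delta_{i,-j} \sgn(k) v_{-k} \big) \otimes v_k^*.
\]
This is triangular with respect to the index of the dual vector, with units of $R$ on the diagonal. So $c$ is invertible over $R$. In view of \ref{O2}, only \eqref{bubble} remains to be checked.

Put $m_i^\pm = 2n+1-2|i| \pm \sgn(i)$. By the formula for $c$, the maps $c^{-1} \circ \coev$ and $\ev \circ\, c^{-1}$ are given by the right-hand sides in \eqref{right} provided that
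\[
    q^{m_k^+} + z\sum_{i<k} w_i = 1 = q^{-m_k^-} + z\sum_{i>k} w_i^{-1} \qquad \text{for all } k \in \tI.
\]
Both sums telescope. Indeed, $zw_i = q^{m_i^+} - q^{m_i^-}$ and $zw_i^{-1} = q^{-m_i^-} - q^{-m_i^+}$, while $m_{-n}^+ = m_n^- = 0$ and $m_i^- = m_j^+$ for consecutive elements $i<j$ of $\tI$. The first bubble in \eqref{bubble} is therefore sent to $\sum_i w_i = 0$. The second is sent to an odd map $\kk \to \kk$, which is also zero.
\end{proof}

We turn to fullness. For $M \in U_q\smod$, define even linear maps
\[
    \eta^k_M \colon (V^*)^{\otimes k} \otimes M \to M \otimes (V^*)^{\otimes k}, \qquad
    \eta^0_M := 1_M, \qquad \eta^k_M := (d_M \otimes 1)\, \eta^{k-1}_{V^* \otimes M}.
\]
By \eqref{natural} and induction on $k$,
\begin{equation} \label{etanat}
    \eta^k_N (1 \otimes f) = (f \otimes 1)\, \eta^k_M \qquad \text{for all } f \in \Hom_{U_q}(M,N).
\end{equation}
Write $\eta^{(r)} := \eta^r_{V^{\otimes r}}$ and $\coev^{(r)} := \bF_n(\iota^{(r)})$. We identify $\End_\kk(V^{\otimes r})$ with the target of $\eta^{(r)}$ via $y \mapsto (y \otimes 1)\coev^{(r)}(1)$. Inside this space, consider
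\[
    \cA := \End_{U_q}(V^{\otimes r}), \qquad
    \cB := \bF_n(\End(\up^r)) \subseteq \cA, \qquad
    I := \operatorname{im} \eta^{(r)}.
\]

\begin{lem} \label{ideal}
We have $\cA I \subseteq I \subseteq \cB$.
\end{lem}

\begin{proof}
The first inclusion follows from \eqref{etanat} with $M=N=V^{\otimes r}$. For the second, substitute \eqref{dV} into \eqref{leibniz}. For $r \ge 1$ this gives $d_{V^{\otimes r}} = \sum_{i,e} a_{i,e} b_{i,e}$, where $1 \le i \le r$, $e \in \{0,1\}$, and
\begin{align*}
    a_{i,e} &:= c_r \dotsm c_{i+1}\, J_i^e \coev_i \colon V^{\otimes (r-1)} \to V^{\otimes r} \otimes V^*, \\
    b_{i,e} &:= \ev_i J_{i+1}^{-e}\, c'_{i-1} \dotsm c'_1 \colon V^* \otimes V^{\otimes r} \to V^{\otimes (r-1)}.
\end{align*}
These maps are built from $T$, $J$, $\ev$, and $\coev$, so they lie in the image of $\bF_n$. In particular, \eqref{etanat} applies to $f = b_{i,e}$, and we obtain
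\begin{equation} \label{recursion}
    \eta^{(r)} = \sum_{i,e} (a_{i,e} \otimes 1)(b_{i,e} \otimes 1)\, \eta^{r-1}_{V^* \otimes V^{\otimes r}}
    = \sum_{i,e} (a_{i,e} \otimes 1)\, \eta^{(r-1)}\, (1 \otimes b_{i,e}).
\end{equation}
Since $\eta^{(0)} = 1_\kk$, iterating shows that $\eta^{(r)}$ is a sum of composites of a linear form with a map $\bF_n(g)$, where $g \colon \one \to \up^r\dn^r$. By \eqref{zigzag}, each such $g$ equals $(h \otimes 1)\iota^{(r)}$ for some $h \in \End(\up^r)$. Hence $I \subseteq \cB$.
\end{proof}

\begin{lem} \label{invertible}
The space $I$ contains an invertible operator.
\end{lem}

\begin{proof}
By \eqref{recursion}, $\eta^{(r)}$ is a matrix over $R$. It is enough to find a vector $\xi$ with real coordinates such that $\eta^{(r)}(\xi)$ becomes the identity operator at $q=1$, since its determinant is then a nonzero Laurent polynomial. So we set $q=1$ in \eqref{recursion} for the rest of the proof.

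Now $T$, $c$, and $c'$ are all flips. Let $h_{i,e}$ be the operator on $V^{\otimes r}$ that moves the last factor to position $i$ by flips and then applies $J_i^e$. Then
\[
    a_{i,e} = (h_{i,e} \otimes 1)\, a_{r,0}, \qquad b_{i,e} = b_{r,0}\, (1 \otimes h_{i,e}^{-1}).
\]
Here $a_{r,0} = 1 \otimes \coev$, and $b_{r,0}$ contracts $V^*$ with the last factor $V$. Both commute with operators on the other $r-1$ factors $V$. By induction, \eqref{recursion} therefore gives
\begin{equation} \label{classical}
    \eta^{(r)}(\xi) = \sum_{g \in G_r} \beta_r\big( (1 \otimes g^{-1})\xi \big)\, g.
\end{equation}
In this formula, $G_0 = \{1\}$ and $G_r$ is the list of all products $h_{i,e}(g \otimes 1_V)$ with $g \in G_{r-1}$. The form $\beta_r = \beta_{r-1}(1 \otimes b_{r,0})$, with $\beta_0=1$, contracts the $j$-th factor $V^*$ with the $j$-th factor $V$ for every $j$.

The list $G_r$ contains the identity and consists of signed permutation matrices. Thus, for $g \in G_r$ and a real matrix $y$, the ordinary trace $\Tr(g^{-1}y)$ equals the Euclidean inner product $\langle g,y \rangle$. Let $W$ be the real span of $G_r$, and define
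\[
    \Phi \colon W \to W, \qquad \Phi(y) = \sum_{g \in G_r} \langle g,y \rangle\, g.
\]
For nonzero $y \in W$, we have $\langle \Phi(y),y \rangle = \sum_g \langle g,y \rangle^2 > 0$. So $\Phi$ is bijective, and $\Phi(y) = 1$ for some $y \in W$.

As $\xi$ runs over the standard basis, the linear forms $g \mapsto \beta_r((1 \otimes g)\xi)$ run over all the matrix entries of $g$, up to sign. Hence some real $\xi$ gives the form $g \mapsto \Tr(gy)$. For this $\xi$, equation \eqref{classical} reads $\eta^{(r)}(\xi) = \Phi(y) = 1$.
\end{proof}

\begin{theo} \label{full}
For every $n \ge 0$, the superfunctor $\bF_n$ is full.
\end{theo}

\begin{proof}
The isomorphisms \eqref{bend} have counterparts in $U_q\smod$, and $\bF_n$ intertwines the two. So it suffices to consider homomorphisms $V^{\otimes r} \to V^{\otimes s}$. The grouplike element $u_{11} \dotsm u_{nn}$ acts on $V^{\otimes r}$ as the scalar $q^r$, so these homomorphisms vanish unless $r=s$. For $r=s$, choose an invertible $y \in I$ by Lemma~\ref{invertible}. Lemma~\ref{ideal} gives $\cA y \subseteq \cB \subseteq \cA$. Since $\dim \cA y = \dim \cA$, we conclude that $\cB = \cA$.
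\end{proof}

Together with Proposition~\ref{span}, this shows that $\End_{U_q}(V^{\otimes r})$ is generated by the $T_i$ and $J_i$. So the surjectivity in quantum Sergeev duality, which is an input in \cite{Sav24}, is a consequence here.

It remains to treat faithfulness and bases. Let $(X,Y)$ be balanced, with $\#X+\#Y = 2k$. A diagram $X \to Y$ has $k$ incoming and $k$ outgoing boundary points, and its strings determine one of the $k!$ \emph{matchings} between them. The diagram is \emph{reduced} if it has no closed strings, no string crosses itself, and any two strings cross at most once. For each matching and each subset of its $k$ pairs, choose a reduced diagram with that matching, having one token on each string in the subset and no other tokens. Let $B_\bullet(X,Y)$ be the resulting family of $2^kk!$ diagrams. For unbalanced pairs, let it be empty. The family in \cite{Sav24} is the special case in which all crossings are positive and the tokens sit near the ends of the strings.

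Write $\ell(D)$ for the number of crossings of a diagram $D$. Two strings cross an odd number of times exactly when their endpoints alternate around the boundary. Consequently,
\begin{equation} \label{minimal}
    \ell(B) \le \ell(D) \quad \text{if $B$ is reduced and $D$ has the same matching as $B$.}
\end{equation}

A matrix entry of $\bF_n(D)$ is indexed by a labeling of the boundary points of $D$ by elements of $\tI$. We call $|i|$ the \emph{color} of the label $i$. The \emph{smoothing} of a crossing is the pair of disjoint oriented arcs with the same four endpoints.

\begin{lem} \label{smooth}
Let $\chi$ be one of the eight crossings. An entry of $\bF_n(\chi) - \flip$ vanishes unless each arc of the smoothing of $\chi$ has the same color at its two ends.
\end{lem}

\begin{proof}
For $t$ and $t^{-1} = t-z$, this can be read off from \eqref{T}. Taking the mate of an even map only rotates the labels of its entries, and it sends flips to flips. This settles the leftward and downward crossings. For a sideways crossing, the claim says that $\bF_n(\chi)$ agrees with the flip on basis tensors whose two colors differ, and sends basis tensors with equal colors to combinations of such tensors. This property passes from $x$ to $x^{-1}$, and then to $x^{-1} + z\iota'\varepsilon'$ by \eqref{right}.
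\end{proof}

\begin{theo} \label{basis}
Let $X$ and $Y$ be words in $\up$ and $\dn$.
\begin{enumerate}
\item For $\kk = \C(q)$ and $z = q-q^{-1}$, the map
\[
    \bF_n \colon \Hom_{\Qcat(z)}(X,Y) \to \Hom_{U_q}(\bF_n X, \bF_n Y)
\]
is an isomorphism whenever $\#X + \#Y \le 2n$.
\item For any commutative ring $\kk$ and any $z \in \kk$, the family $B_\bullet(X,Y)$ is a basis of $\Hom_{\Qcat(z)}(X,Y)$.
\end{enumerate}
\end{theo}

\begin{proof}
For unbalanced pairs the morphism space is zero, and both claims follow from Theorem~\ref{full}. So let $(X,Y)$ be balanced, with $\#X+\#Y = 2k$, and take any $n \ge k$. The presentation in Definition~\ref{Qdef} is defined over $\Z[z]$, so its morphism spaces commute with extension of scalars. We first work over $R$. By Theorem~\ref{exist}, $\bF_n$ makes sense there as a superfunctor to free $R$-supermodules.

For $B \in B_\bullet = B_\bullet(X,Y)$, number the strings of $B$ from $1$ to $k$. Label the start of string $a$ by $a$. Label its end by $-a$ if the string carries a token, and by $a$ if not. Let $\lambda_B(f) \in R$ be the entry of $\bF_n(f)$ at this labeling. We claim that, for $B,D \in B_\bullet$,
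\begin{equation} \label{triangular}
    \lambda_B(B) \in R^\times, \qquad \lambda_B(D) = 0 \quad \text{if } D \ne B \text{ and } \ell(D) \le \ell(B).
\end{equation}

Suppose that $\ell(D) \le \ell(B)$. Write the image of each crossing $\chi$ of $D$ as the sum of $\flip$ and $\bF_n(\chi) - \flip$, and expand. Consider the term in which the second summand is chosen at a set $S$ of crossings. Flips, cups, caps, and tokens preserve colors along strings. So, by Lemma~\ref{smooth}, this term contributes to $\lambda_B(D)$ only if the diagram obtained from $D$ by smoothing $S$ joins boundary points of equal color, that is, has the matching of $B$. Then \eqref{minimal} gives $\ell(B) \le \ell(D) - |S|$, which forces $S = \varnothing$.

In the term with $S=\varnothing$, labels are constant along strings except for a change of sign at each token, and all nonzero local entries are units of $R$, by \eqref{right}. As $D$ has no closed strings, this term contributes a unit if $D=B$, and zero otherwise. This proves \eqref{triangular}.

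It follows that the map $\lambda = (\lambda_B)_B \colon \Hom(X,Y) \to R^{N}$, where $N = 2^kk!$, sends $B_\bullet$ to a basis. Proposition~\ref{span} provides a surjection $R^N \to \Hom(X,Y)$. Its composite with $\lambda$ is a surjective endomorphism of $R^N$, and so is bijective. Therefore $\lambda$ is an isomorphism, and $B_\bullet$ is a basis over $R$.

After extending scalars to $\C(q)$, the map $\lambda$ remains an isomorphism, and it factors through $\bF_n$. So $\bF_n$ is injective on $\Hom(X,Y)$, and (a) follows from Theorem~\ref{full}. Finally, $R$ is a free $\Z[z]$-module with basis $1,q$. The map $\Z[z]^N \to \Hom(X,Y)$ defined by $B_\bullet$ becomes an isomorphism after tensoring with $R$, so it is already an isomorphism over $\Z[z]$. Extending scalars to $\kk$ gives (b).
\end{proof}

\end{document}
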